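\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{itemsep=4pt, topsep=4pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\case}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\DeclareMathOperator{\Sym}{Sym}
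\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\title{Towers of Eierlegende-Wollmilchsaus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa and Wright classified geminal $GL(2,\bR)$-invariant subvarieties, except for deciding which covers of genus zero strata occur, and conjectured that the relevant covers are cyclic. We give counterexamples in every rank, using towers of cyclic covers that satisfy a condition on norms. We then complete the classification whenever the rank exceeds a quasipolynomial function of the degree of the cover: in that range, every geminal subvariety is a component of a stratum, a double, or a locus of these towers.
\end{abstract}

\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

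\section{Introduction}

\subsection{New geminal subvarieties}\label{SS:New}
An invariant subvariety $\cM$ of translation surfaces is \emph{geminal} if each cylinder on each of its surfaces can be sheared and stretched within $\cM$, either alone or in unison with a twin. A twin is a parallel cylinder that stays isometric to the given one on nearby surfaces of $\cM$. Components of strata are geminal, as are the loci of degree two covers known as Abelian and quadratic doubles.

Apisa and Wright \cite[Theorem 1.1]{AW} proved that, torus covers aside, any other geminal subvariety is a full locus of covers of a quadratic double of a genus zero stratum. They left open which covers arise, and that question is the subject of this paper.

Let $(\bP^1,q)$ belong to a genus zero stratum $\cQ(\kappa)$, where $\kappa=(\kappa_1,\ldots,\kappa_s)$. Let $\Sigma$ be its set of zeros, poles and marked points, and let $Y$ be its holonomy double cover. All our covers of $\bP^1$ are unbranched outside $\Sigma$, and a superscript $\circ$ means that the points over $\Sigma$ have been removed.

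The examples in \cite[Definition 2.3]{AW}, called \emph{generalized Eierlegende-Wollmilchsaus}, are the $\bZ/2\ell$ covers of $\bP^1$, with $\ell>1$, whose local monodromies $a_1,\ldots,a_s$ satisfy $a_i\equiv\kappa_i \pmod 2$ and
$$\sum_{i\in I}a_i \text{ generates } 2\bZ/2\ell\bZ \quad\text{whenever}\quad \sum_{i\in I}\kappa_i=-2.$$
Each is a cyclic cover of $Y$ of degree $\ell$. We enlarge this family as follows.

Consider covers $X''\to X'\to Y$, where $X''\to X'$ is cyclic of prime degree $p$ and is defined by $\phi\in H^1(X'^\circ;\bZ/p)$. The \emph{transfer} of $\phi$ is the class in $H^1(Y^\circ;\bZ/p)$ whose value on a loop is the value of $\phi$ on the full preimage of the loop. We call the cover of $Y$ defined by the transfer the \emph{norm} of $X''\to X'$. If $X''$ is obtained by adjoining a $p$-th root of a function $f$, then its norm is obtained by adjoining a $p$-th root of the norm of $f$.

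\begin{defn}
A cover $\pi:X\to Y$ is an \emph{Eierlegende-Wollmilchsau tower}, or \emph{EW tower}, if it factors as
$$X=X_k\to X_{k-1}\to\cdots\to X_0=Y,$$
where each step is cyclic of prime degree and has a generalized Eierlegende-Wollmilchsau as its norm.
\end{defn}

The norms can be prescribed arbitrarily, and each step is then found by solving linear equations over $\bZ/p$; see Lemma \ref{L:Extend}.

\subsection{Main result}
The surfaces in a geminal subvariety carry a canonical covering map, called the optimal map, which we recall in Section \ref{SS:Monodromy}. In the case left open in \cite{AW}, it is the map to the quadratic double.

\begin{thm}\label{T:Main}
Every full locus of EW towers is geminal, and its optimal map is the tower.

Conversely, there is a function $r(d)=\exp(O((\log d)^4\log\log d))$ with the following property. A geminal subvariety whose optimal map has degree $d$, and whose rank is at least $r(d)$, is
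\begin{enumerate}
\item a component of a stratum of Abelian differentials,
\item an Abelian or quadratic double, or
\item a full locus of EW towers.
\end{enumerate}
\end{thm}

Theorem \ref{T:Main2} is a more precise version of the converse. It shows that rank polynomial in $d$ suffices when the monodromy is solvable, and that no assumption on the rank is needed when the monodromy is nilpotent or $d\leq3$.

Some assumption on the rank is necessary in general, because Abdalla and Brown \cite{AB} found rank one examples with alternating monodromy. We expect that rank at least two is enough, but we have not been able to prove this; see Section \ref{SS:Open}.

The proof of the converse has two parts. We first braid the poles until some sets of them have trivial total monodromy. As in the Conway--Parker argument \cite[Appendix]{FV}, the monodromy of such a set can then be conjugated at will. The number of poles needed is controlled by diameters of Cayley graphs, and the bound on $r(d)$ comes from the work of Helfgott and Seress \cite{HS}. We then use this freedom to show that the cover factors into cyclic steps. This second part relies on the list of primitive groups containing a full cycle, and hence on the classification of finite simple groups.

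\subsection{The cyclic cover conjecture}
Apisa and Wright conjectured that optimal maps are always cyclic covers \cite[Conjecture 8.14]{AW}. The examples of Abdalla and Brown disprove this in rank one, in each odd degree $d\geq5$. They are covers of the pillowcase branched over only three points. As far as we know, the conjecture has remained open in higher rank.

\begin{thm}\label{T:Cyclic}
Let $d\neq4$ be composite. Over every genus zero stratum, and hence in every rank, there is a geminal subvariety whose optimal map has degree $d$ and is not even a regular cover.

If $d$ is prime or $d=4$, and the rank is at least $r(d)$, then every optimal map of degree $d$ is cyclic.
\end{thm}

\subsection{Fake strata}
Suppose that $Z\to\bP^1$ is a cover under which every cylinder has connected preimage, and that this remains true on all deformations. After marking the regular points over $\Sigma$, one obtains an invariant subvariety of quadratic differentials in which every cylinder can be deformed on its own. The problem of classifying such cylinder-free subvarieties is raised in \cite{AB,AANZ}, in connection with holomorphic retracts of Teichm\"uller space. In the next statement, norms are taken all the way down to $\bP^1$.

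\begin{cor}\label{C:Free}
Suppose that $\cQ(\kappa)$ has rank at least $r(d)$. A degree $d$ cover $Z\to\bP^1$ has the property above if and only if it is a composition of cyclic covers of odd prime degree, and the local monodromies $c_i$ of the norm of each step satisfy $\sum_{i\in I}c_i\neq0$ whenever $\sum_{i\in I}\kappa_i=-2$.
\end{cor}

\section{Eierlegende-Wollmilchsau towers}\label{S:Towers}

In this section we decide which compositions of cyclic covers are geminal, and construct the new examples. The rank is arbitrary throughout.

\subsection{Cylinders and monodromy}\label{SS:Monodromy}
We follow the conventions of \cite[Definition 3.2]{AW}. Thus a translation covering is branched only over zeros and marked points, it sends marked points to marked points, and every marked point has a preimage that is marked or singular. Any cover $X\to Y$ as in Section \ref{SS:New} becomes a translation covering once all regular points over $\Sigma$ are marked. Our results hold for any marking that obeys these conventions.

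A translation covering defined on a surface in $\cM$ is \emph{$\cM$-good} if it deforms over $\cM$ and, on every deformation, the preimage of each cylinder is a single cylinder. The \emph{optimal map} is the $\cM$-good map $\pi_{opt}$ such that, for every $\cM$-good map $\pi$, one can write $\pi_{opt}=f\circ\pi$. We need the following part of \cite[Theorem 8.1]{AW}.

\begin{thm}[Apisa--Wright]\label{T:AW}
Every geminal subvariety has an optimal map, which is the identity for components of strata and for doubles. Any other geminal subvariety of rank at least two is, by means of its optimal map, a full locus of covers of a quadratic double of a genus zero stratum.
\end{thm}

For the rest of the paper, $\pi:X\to Y$ is a connected translation covering of degree $d$, where $Y$ lies in a quadratic double of the genus zero stratum $\cQ(\kappa)$. We write $\cM(\pi)$ for the full locus of covers obtained by deforming $\pi$.

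Let $n$ be the number of poles. The remaining $\kappa_i$ are nonnegative and sum to $n-4$, so at most $2n-4$ of the $\kappa_i$ are odd. The rank of $\cQ(\kappa)$ is one less than half the number of odd $\kappa_i$ \cite[Remark 2.2]{AW}. Therefore
\begin{equation}\label{E:Poles}
n\geq\rank\cQ(\kappa)+3=\rank\cM(\pi)+3.
\end{equation}

Let $F=\pi_1(\bP^1\setminus\Sigma)$. The fiber $\Omega$ of $X$ over the basepoint is the union of two fibers $\Omega^+$ and $\Omega^-$ of $\pi$, which we call its \emph{halves}. We denote the monodromy representation by
$$\rho:F\to\Sym(\Omega),$$
and its image by $G$. The subgroup $F^0$ preserving each half has index two, and we identify it with $\pi_1(Y^\circ)$, based at the point below $\Omega^+$. A loop around a pole exchanges the halves. A permutation whose orbits are exactly $\Omega^+$ and $\Omega^-$ will be called a \emph{double cycle}.

A simple closed curve in $\bP^1\setminus\Sigma$ is \emph{admissible} if the orders of the points on each side sum to $-2$. An element of $F$ is admissible if it is freely homotopic to such a curve. Admissible elements lie in $F^0$.

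\begin{lem}\label{L:Core}
A simple closed curve is admissible if and only if it is homotopic to the core curve of a cylinder on some deformation of $(\bP^1,q)$.
\end{lem}

\begin{proof}
Core curves are admissible by the Gauss--Bonnet formula. Conversely, move the points $z_i$ of $\Sigma$ by an isotopy that carries a given admissible curve to the unit circle. Up to scale, the differential is then
$$\prod_{|z_i|<1}(z-z_i)^{\kappa_i}\prod_{|z_i|>1}(1-z/z_i)^{\kappa_i}\,dz^2.$$
As the inner points move radially to $0$ and the outer ones to $\infty$, this converges to $dz^2/z^2$ on the annulus $\frac12\leq|z|\leq2$. The annulus has trivial linear holonomy throughout, so eventually it contains a closed geodesic homotopic to the unit circle.
\end{proof}

\begin{defn}
The cover $\pi$ is \emph{geminal} if $\rho(\gamma)$ is a double cycle for every admissible $\gamma\in F$.
\end{defn}

Since admissibility is invariant under conjugation, it is equivalent to ask that every admissible element be transitive on $\Omega^+$. Rank one versions of the next lemma appear in \cite[Section 8.4]{AW} and \cite[Theorem 2]{AB}.

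\begin{lem}\label{L:Dictionary}
The cover $\pi$ is geminal if and only if $\cM(\pi)$ is geminal and has $\pi$ as its optimal map.
\end{lem}

\begin{proof}
Let $C$ be a cylinder on $Y$. It contains a closed geodesic in $Y^\circ$, which is a lift of a core curve on $\bP^1$. The set $\pi^{-1}(C)$ is connected exactly when the preimage of this geodesic is. In that case $\pi^{-1}(C)$ is a maximal cylinder: it contains no zeros or marked points, and each of its boundary circles passes through every point above the corresponding boundary circle of $C$. By Lemma \ref{L:Core}, $\pi$ is therefore geminal if and only if it is $\cM(\pi)$-good.

It remains to show that if $\pi$ is $\cM(\pi)$-good, then $\cM(\pi)$ is geminal and $\pi$ is optimal. Taking preimages is a bijection on cylinders that preserves heights and multiplies circumferences by $d$. Quadratic doubles are geminal, so $\cM(\pi)$ is too. Now write $\pi_{opt}=f\circ\pi$. Then $f$ is good for the quadratic double, so it has degree one by Theorem \ref{T:AW}.
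\end{proof}

A \emph{geometric system} is a tuple $(t_1,\ldots,t_s)$ of simple loops, disjoint away from the basepoint, that encircle the points of $\Sigma$ positively in some order and satisfy $t_1\cdots t_s=1$. The \emph{Hurwitz moves}
$$(u,v)\mapsto(v,v^{-1}uv)\qquad\text{and}\qquad(u,v)\mapsto(uvu^{-1},u),$$
applied to adjacent entries, take geometric systems to geometric systems. Using the first move, any subsequence can be brought to the front without being changed. Hence the product of a subsequence is admissible whenever the orders of its points sum to $-2$.

\begin{lem}\label{L:Generate}
The admissible elements generate $F^0$.
\end{lem}

\begin{proof}
They generate a normal subgroup of $F$, and we must show that the quotient has order at most two. In the quotient, $t_it_j=1$ for any two poles. There are at least three poles, so their loops all map to one element $\tau$ with $\tau^2=1$. A point of order $m\geq0$ forms an admissible subsequence together with any $m+2$ of the $n\geq m+4$ poles. Hence its loop maps into $\langle\tau\rangle$.
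\end{proof}

\subsection{The norm condition}

\begin{lem}\label{L:Character}
Let $p$ be prime. A homomorphism $\psi:F^0\to\bZ/p$ is nonzero on every admissible element if and only if the cover of $Y$ that it defines is a generalized Eierlegende-Wollmilchsau.
\end{lem}

\begin{proof}
The ``if'' direction is immediate from the definition. Suppose that $\psi$ is nonzero on admissible elements. Define $\psi'(\alpha)=\psi(t\alpha t^{-1})$, which does not depend on the choice of $t\in F\setminus F^0$. We claim that $\psi'=\psi$.

By Lemma \ref{L:Generate}, it suffices to check this on an admissible element $\gamma$, which we may replace by a conjugate. Both sides of $\gamma$ contain poles. So we can assume that $\gamma=t_1\cdots t_m$ in a geometric system in which $t_m$ and $t_{m+1}$ encircle poles. Twisting about $\gamma$ shows that $\gamma^jt_m\gamma^{-j}t_{m+1}$ is admissible for every $j\in\bZ$. We have
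$$\psi(\gamma^jt_m\gamma^{-j}t_{m+1})=j\bigl(\psi(\gamma)-\psi'(\gamma)\bigr)+\psi(t_mt_{m+1}).$$
This never vanishes, so $\psi(\gamma)=\psi'(\gamma)$, as claimed.

It follows that $\ker\psi$ is normal in $F$ and that $F^0/\ker\psi$ is central in $F/\ker\psi$. Thus $F/\ker\psi$ is abelian of order $2p$, and is cyclic if $p$ is odd. If $p=2$, two of the poles have the same image. The square of that image is nontrivial, because it is the image of an admissible element. So the group is cyclic in this case also.

Let $a_i\in\bZ/2p$ be the local monodromies. The image of $F^0$ is $2\bZ/2p\bZ$, so $a_i\equiv\kappa_i\pmod2$. If $\sum_{i\in I}\kappa_i=-2$, then $\sum_{i\in I}a_i$ is a nonzero element of $2\bZ/2p\bZ$, and hence generates it.
\end{proof}

\begin{prop}\label{P:Tower}
Suppose that $\pi$ is a composition of $k$ cyclic covers of prime degree.
\begin{enumerate}
\item\label{I:Criterion} The cover $\pi$ is geminal if and only if the norm of every step is a generalized Eierlegende-Wollmilchsau.
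\item\label{I:Ramified} In that case, for all but at most $k$ poles, a loop around the pole is transitive on $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi_j$ define $X_j\to X_{j-1}$, and let $\psi_j$ be its transfer. Suppose that $\alpha\in F^0$ lifts to a single closed curve on $X_{j-1}$. The value of $\phi_j$ on that curve is $\psi_j(\alpha)$. So $\alpha$ lifts to a single closed curve on $X_j$ exactly when $\psi_j(\alpha)\neq0$. By induction,
\begin{equation}\label{E:Transfer}
\alpha\text{ is transitive on }\Omega^+\iff\psi_j(\alpha)\neq0\text{ for all }j.
\end{equation}
Together with Lemma \ref{L:Character}, this gives \eqref{I:Criterion}.

A loop $t$ around a pole is transitive on $\Omega$ if $t^2$ is transitive on $\Omega^+$. Fix $j$, and let $a_i\in\bZ/2p$ be the local monodromy of the $j$-th norm at this pole. If $\psi_j(t^2)=0$, then $2a_i=0$, and so $a_i=p$ because $a_i$ is odd. This happens for at most one pole, since $p+p=0$. Now \eqref{I:Ramified} follows from \eqref{E:Transfer}.
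\end{proof}

\subsection{Examples}

\begin{lem}\label{L:Extend}
Let $X'\to Y$ be a connected cover of degree $e$, and let $p$ be prime. Every class in $H^1(Y^\circ;\bZ/p)$ is the transfer of exactly $p^{(e-1)(2s-4)}$ classes in $H^1(X'^\circ;\bZ/p)$.
\end{lem}

\begin{proof}
Replace $Y^\circ$ by a homotopy equivalent wedge of circles, and $X'^\circ$ by the corresponding covering graph. On $1$-cochains, the transfer adds up the values on the $e$ edges above each circle, so it is surjective. Since $\chi(Y^\circ)=4-2s$, its kernel on cohomology has dimension $(e-1)(2s-4)$.
\end{proof}

\begin{prop}\label{P:Examples}
If $d\neq4$ is composite, then every genus zero stratum has an EW tower of degree $d$ that is not a regular cover of $Y$. If $d$ is prime or $d=4$, then every EW tower of degree $d$ is a cyclic cover of $Y$.
\end{prop}

\begin{proof}
Generalized Eierlegende-Wollmilchsaus exist for all $\kappa$ and $\ell$. Indeed, for $a=(\kappa_1,\ldots,\kappa_{s-1},\kappa_s+4)$ all the relevant sums equal $\pm2$.

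If $d\neq4$ is composite, write $d=ep$ with $p$ prime and $e\geq3$. Let $X'\to Y$ be a generalized Eierlegende-Wollmilchsau with $\ell=e$. It is cyclic and geminal, so it is an EW tower by Proposition \ref{P:Tower}. Let $\psi$ define a generalized Eierlegende-Wollmilchsau with $\ell=p$.

By the Euclidean algorithm, $F^0$ has a free basis containing an element $\beta$ with trivial monodromy in $X'\to Y$. Use this basis in the proof of Lemma \ref{L:Extend}. The edges above $\beta$ are loops, and there are at least three of them. We can therefore choose a cochain with transfer $\psi$ that is $0$ on the first loop and $1$ on the second. It defines an EW tower $X\to X'\to Y$. The element $\beta$ fixes some points of $\Omega^+$ but not all of them, so this tower is not regular.

For the second claim, only $d=4$ needs proof. The two transfers $\psi_1,\psi_2:F^0\to\bZ/2$ equal $1$ on all admissible elements, so they coincide by Lemma \ref{L:Generate}. The monodromy group of $\pi$ lies in $\bZ/2\wr\bZ/2$, and $(\psi_1,\psi_2)$ is induced by the abelianization map of this group of order $8$. So the monodromy group has order at most $4$. It contains a $4$-cycle, and hence is cyclic.
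\end{proof}

\section{Preliminaries on finite groups}

\subsection{Diameters}
For a finite group $H$, let $\diam(H)$ be the largest diameter of an undirected Cayley graph of $H$, over all generating sets. The two bounds below are due to Helfgott and Seress \cite{HS} and to Eberhard, Maini, Sabatini and Tracey \cite[Theorem 1.7]{EMST}, respectively.

\begin{thm}\label{T:Diam}
If $H\leq\Sym(m)$ is transitive, then
$$\diam(H)\leq\exp(O((\log m)^4\log\log m)).$$
If $H$ is also solvable, then $\diam(H)=O(m^5)$.
\end{thm}

We will apply them through a standard expansion estimate; see \cite{BSzegedy}.

\begin{lem}\label{L:Growth}
Suppose that $S$ generates $H$, that $\diam(H)\leq\Delta$, and that $P\subset H$ satisfies $0<|P|\leq|H|/2$. Then $|P\cup Py|\geq(1+\frac1{2\Delta})|P|$ for some $y\in S$.
\end{lem}

\begin{proof}
The function $\nu(h)=|Ph\setminus P|$ satisfies $\nu(h^{-1})=\nu(h)$ and $\nu(hh')\leq\nu(h)+\nu(h')$. Its average over $H$ is $|P|(1-|P|/|H|)\geq|P|/2$. Write an element with $\nu(h)\geq|P|/2$ as a word of length at most $\Delta$. One of its letters has $\nu\geq|P|/(2\Delta)$.
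\end{proof}

\subsection{Primitive groups containing a full cycle}
The following is a consequence of the list in \cite[Theorem 3]{Jones}, which completes work of Feit.

\begin{thm}\label{T:Jones}
Let $M$ be a primitive group of degree $e\geq2$ containing an $e$-cycle. If $M$ is solvable, then either $e$ is prime and $M\leq\AGL_1(e)$, or $e=4$ and $M=\Sym(4)$.

Otherwise, the socle $T$ of $M$ is nonabelian simple and $2$-transitive, and $M/T$ is solvable. The group $T$ is $\Alt(e)$, or $\PSL_k(q)$ acting on points or hyperplanes, or $\PSL_2(11)$ or $M_{11}$ with $e=11$, or $M_{23}$ with $e=23$.
\end{thm}

\begin{lem}\label{L:TwoOrbits}
If $T$ acts $2$-transitively on sets $b$ and $b'$ of size $e\geq3$, then it has at most two orbits on $b\times b'$. If it has two, they have different sizes.
\end{lem}

\begin{proof}
Each permutation character is the sum of the trivial character and one irreducible character, which gives the first claim. Suppose that there are two orbits of equal size. Then $e=2k$, and each orbit is a $k$-regular bipartite graph. By $2$-transitivity, any two points of $b$ have the same number $\mu$ of common neighbors, and counting gives $\mu(2k-1)=k(k-1)$. This is impossible, since $2k-1>1$ is coprime to both $k$ and $k-1$.
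\end{proof}

When there are two orbits, we call the pairs in the smaller one \emph{incident}. Each point is then incident to fewer than $e/2$ points.

\begin{lem}\label{L:NoTwist}
Let $T$ be one of the simple groups in Theorem \ref{T:Jones}, with its action on a set $b_1$ of size $e$. Let $b_1,\ldots,b_j$ be pairwise non-isomorphic transitive $T$-sets. If some permutation $\sigma$ of $b_1\sqcup\cdots\sqcup b_j$ is a single cycle and normalizes $T$, then $j=1$.
\end{lem}

\begin{proof}
Since $\sigma$ permutes the $b_i$ cyclically, each is a twist of $b_1$ by an automorphism of $T$. Suppose that $j>1$. The known automorphism groups of the listed groups show that $j=2$, and that either $T=\Alt(6)$ and $e=6$, or $b_1$ and $b_2$ are the points and hyperplanes of a projective space, or they are the points and blocks of the $11$ point biplane.

The permutation $\sigma^2$ is an $e$-cycle on both sets. This excludes the first case, because an outer automorphism of $\Sym(6)$ does not take $6$-cycles to $6$-cycles.

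In the other cases $T$ has two orbits on $b_1\times b_2$, and $\sigma$ preserves the incidence graph. Identify $b_1\sqcup b_2$ with $\bZ/2e$ so that $\sigma$ adds $1$. Then $u$ and $v$ are incident exactly when $u-v\in D$, where $D=-D$ is a set of odd residues with $2\leq|D|<e/2$. Distinct points on the same side have different sets of neighbors, and have a fixed number $\mu$ of common neighbors.

For $t\not\equiv0\pmod e$, the involution $u\mapsto2t-u$ acts on the common neighbors of $0$ and $2t$. Counting its fixed points gives
$$\mu\equiv|D\cap\{t,t+e\}|\pmod2.$$
If $e$ is odd, then $D$ contains either all or none of the odd residues other than $e$, contradicting the bounds on $|D|$. If $e$ is even, taking $t=2$ shows that $\mu$ is even, so $D=D+e$. Then $0$ and $e$ have the same neighbors, which is again a contradiction.
\end{proof}

We will also use Scott's lemma \cite[p.~328]{Scott}. It concerns a subgroup of a finite product of nonabelian simple groups that surjects onto each factor. It says that there is a partition of the set of factors, into parts that we call \emph{strips}, such that the subgroup is the direct product of one diagonally embedded simple group for each strip.

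\subsection{Hall subgroups}
Let $p$ be prime. Recall that a $p'$-group is a group of order prime to $p$, and that a \emph{Hall $p'$-subgroup} is a $p'$-subgroup whose index is a power of $p$. By Hall's theorem, in a finite solvable group these exist, they are all conjugate, and every $p'$-subgroup lies in one. If a $p'$-group $Q$ acts on an $\bF_p$-vector space $V$, then $V=V^Q\oplus[V,Q]$, where a superscript denotes the fixed subspace.

\begin{lem}\label{L:Hall}
Let $\Gamma$ be a finite solvable group and let $\delta\in\Gamma$. Suppose that $\Gamma$ has a series of normal subgroups in which each factor $V$ is either a $p'$-group or an elementary abelian $p$-group with $V^\delta=V^\Gamma$. Then $\delta$ normalizes a Hall $p'$-subgroup of $\Gamma$.
\end{lem}

\begin{proof}
Let $V$ be the smallest nontrivial term of the series. By induction on the length, $\delta$ normalizes $QV$ for some Hall $p'$-subgroup $Q$. If $V$ is a $p'$-group, then $QV=Q$ and we are done.

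Otherwise, $V$ permutes the Hall $p'$-subgroups of $QV$ transitively, with stabilizer $V^Q$. They thus form an affine space over $[V,Q]$, on which $\delta$ acts affinely. Since $V^\delta\subset V^Q$, the linear part of $\delta$ has no nonzero fixed vector. Hence $\delta$ has a fixed point.
\end{proof}

\section{Braiding the poles}\label{S:Braid}

The goal of this section is Proposition \ref{P:Mobile}, which shows that a geminal cover with many poles has the following property.

\begin{defn}\label{D:Mobile}
A geminal cover $\pi$ \emph{has mobile poles} if there are monodromies $x_1,\ldots,x_m\in G$ of loops around $m\geq\log_2d+3$ distinct poles, and a generating set $E$ of $G$, such that for all $g\in G$,
\begin{enumerate}
\item\label{I:MobilePair} $x_i\,gx_jg^{-1}$ is a double cycle whenever $i\neq j$, and
\item\label{I:MobileGen} $gx_ig^{-1}w$ is a double cycle for all $i$ and all $w\in E$.
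\end{enumerate}
\end{defn}

In this section we assume that $\pi$ is geminal and $d\geq2$, and we set
\begin{equation}\label{E:Constants}
\lambda=\lceil\log_2|G|\rceil,\qquad\Delta=\max\{\diam(H):H\leq G\text{ is transitive on }\Omega\}.
\end{equation}
Note that $\lambda\geq2$. A \emph{monodromy tuple} is the image under $\rho$ of a geometric system. Any two of its entries at poles generate a transitive group, since their product is a double cycle and each of them exchanges the halves.

The next proof grows a set of subproducts greedily, an idea that goes back to Babai and Szemer\'edi \cite{BSzemeredi}.

\begin{lem}\label{L:ProductOne}
Consider a string of $5\lambda^2\Delta$ consecutive entries of a monodromy tuple, all at poles. After Hurwitz moves within the string, some nonempty initial segment of it has product $1$.
\end{lem}

\begin{proof}
Divide the string into a head, initially empty, and a tail. To \emph{extract} an entry of the tail is to move it unchanged to the front of the tail, and then count it as the last entry of the head. Extraction replaces the group generated by the tail with a subgroup.

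Let $J=2\lambda\Delta$. We perform $\lambda$ rounds of $2J+1$ extractions. Since $\lambda(2J+1)+2\leq5\lambda^2\Delta$, the tail always has at least two entries, and so it always generates a transitive group.

Here is one round. Let $H$ be the group generated by the tail when the round begins. Extract any entry $y_0$ and set $P=\{1\}$. Then, $J$ times, extract an entry $y$ and replace $P$ by $P\cup Py$. We choose $y$ using Lemma \ref{L:Growth} if the tail still generates $H$ and $|P|\leq|H|/2$, and arbitrarily otherwise. Finally, use $J$ more extractions to build a second set $P'$ from $\{1\}$ in the same way.

The group generated by the tail can shrink at most $\lambda-1$ times, so there is a round during which it is constant. Since $(1+\frac1{2\Delta})^J\geq2^\lambda\geq|H|$, both $P$ and $P'$ end that round with more than $|H|/2$ elements. Hence $PP'=H$, and in particular $1\in y_0PP'$. This says that a nonempty subsequence of the head has product $1$. Move that subsequence to the front.
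\end{proof}

\begin{prop}\label{P:Mobile}
If $n\geq40\lambda^3\Delta$, then $\pi$ has mobile poles.
\end{prop}

\begin{proof}
Let $\bfA$ be a string of consecutive entries with product $1$, and let $y$ be the next entry. Hurwitz moves take $(\bfA,y)$ both to $(y,\bfA)$ and to $(y,y^{-1}\bfA y)$. So $\bfA$ can be moved anywhere in the tuple, and can be conjugated by any entry outside $\bfA$, without changing the other entries.

Apply Lemma \ref{L:ProductOne} to $2\lambda+3$ disjoint strings of poles. This uses at most $20\lambda^3\Delta\leq n/2$ poles, and produces $2\lambda+3$ nonempty strings with product $1$. The group that they generate is already generated by at most $\lambda$ of them. Choose $m=\lambda+3$ of the others and move them to the front. We obtain a monodromy tuple $(\bfA_1,\ldots,\bfA_m,\bfB)$ in which each $\bfA_i$ has product $1$, while $\bfB$ generates $G$ and contains at least $n/2$ poles. By the first paragraph,
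$$(g_1\bfA_1g_1^{-1},\ldots,g_m\bfA_mg_m^{-1},\bfB)$$
is a monodromy tuple for all $g_1,\ldots,g_m\in G$.

Let $x_i$ be the first entry of $\bfA_i$, and let $E$ be the set of products of subsequences of $\bfB$ whose orders sum to $-1$. Up to conjugacy, each element in Definition \ref{D:Mobile} \eqref{I:MobilePair} and \eqref{I:MobileGen} is the product of a subsequence of one of these tuples whose orders sum to $-2$. It is therefore a double cycle.

Finally, we check that $E$ generates $G$. It contains the entries of $\bfB$ at poles. An entry of order $\kappa_i$, with $0\leq\kappa_i\leq(n-4)/2$, forms an element of $E$ together with $\kappa_i+1$ poles of $\bfB$, and so lies in $\langle E\rangle$. At most one entry has larger order. It too lies in $\langle E\rangle$, because $\bfB$ has product $1$.
\end{proof}

\section{Geminal covers with mobile poles}\label{S:Mobile}

This section is devoted to the following result.

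\begin{prop}\label{P:Classify}
A geminal cover with mobile poles is an EW tower.
\end{prop}

We use induction on $d$, the case $d=1$ being trivial. Intermediate covers $X\to X'\to Y$ correspond to $G$-invariant partitions of $\Omega$ that refine the two halves, and the hypotheses pass from $\pi$ to $X'\to Y$. So we may assume that $X'\to Y$ is an EW tower whenever $X'\neq X$. In particular, $G$ acts on the fiber of each such $X'$ through a solvable group.

Fix $X'\neq X$ so that $X\to X'$ has no nontrivial factorization. Let $e$ be the degree of this map, and let $d'=d/e$. We call the fibers of $X\to X'$ in $\Omega$ \emph{blocks}, so each half consists of $d'$ blocks of size $e$. A \emph{transversal} of $\Omega$, or of $\Omega^+$, is a subset containing exactly one point from each of its blocks. A double cycle cannot preserve a transversal of either kind.

For a block $b$, let $M_b$ be the group induced on $b$ by its stabilizer in $G$. This is the monodromy group of $X\to X'$. It is primitive, and it contains an $e$-cycle, namely the restriction of the $d'$-th power of a double cycle. By Proposition \ref{P:Tower} \eqref{I:Criterion}, it suffices to prove that $M_b$ is cyclic of prime order. We do this in Lemmas \ref{L:Solvable} and \ref{L:CyclicStep}.

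\subsection{The last step is solvable}

\begin{lem}\label{L:Solvable}
The group $M_b$ is solvable.
\end{lem}

\begin{proof}
Suppose not, and let $T_b$ be the socle of $M_b$. Let $N\neq1$ be the last term of the derived series of $G$. The action of $G$ on the set of blocks is solvable, as is each $M_b/T_b$, so $N\leq\prod_bT_b$. Since $G$ is transitive on blocks, each projection of $N$ is nontrivial. It is also normal in $M_b$, and hence equals $T_b$.

Scott's lemma now partitions the set of blocks into strips, with one simple factor of $N$ for each strip. The strips are permuted transitively by $G$.

\begin{sublem}
A strip contains at most one block from each half.
\end{sublem}

\begin{proof}
Let $b_1,\ldots,b_j$ be the blocks of a strip that lie in a given half, and let $T$ be the corresponding factor of $N$.

Suppose that two of them are isomorphic $T$-sets. Declare two points of $\Omega$ equivalent if they lie in the same half and have the same stabilizer in $N$. This relation is $G$-invariant and has classes of size greater than one, so it defines an intermediate cover other than $X$. Distinct points of a block are inequivalent, so the perfect group $N$ acts nontrivially on the fiber of this cover. This contradicts the inductive hypothesis.

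Thus the $b_i$ are pairwise non-isomorphic. Let $\delta\in G$ be a double cycle. A generator of the stabilizer of $b_1\cup\cdots\cup b_j$ in $\langle\delta\rangle$ acts on this set as a single cycle and normalizes $T$. By Lemma \ref{L:NoTwist}, $j=1$.
\end{proof}

By Proposition \ref{P:Tower} \eqref{I:Ramified}, applied to $X'$, we may assume that $x_1$, $x_2$ and $x_3$ are each transitive on the set of blocks. Let $\cP_i$ be the set of transversals of $\Omega$ of the form $U\cup x_iU$, where $U$ is a transversal of $\Omega^+$.

\begin{sublem}\label{SL:Orbit}
If $i\neq j$, then no $G$-invariant $N$-orbit of transversals meets both $\cP_i$ and $\cP_j$.
\end{sublem}

\begin{proof}
Suppose that such an orbit contains $U\cup x_iU$ and $U'\cup x_jU'$. Being $G$-invariant, it also contains $x_i^{-1}U\cup U$. Since $N$ preserves the halves, there is $g\in N$ with $gU'=U$ and $gx_jU'=x_i^{-1}U$. Then $x_i\,gx_jg^{-1}$ preserves $U$, contradicting Definition \ref{D:Mobile} \eqref{I:MobilePair}.
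\end{proof}

In particular, $N$ is not transitive on transversals of $\Omega$. So every strip consists of two blocks $b\subset\Omega^+$ and $b'\subset\Omega^-$, and by Lemma \ref{L:TwoOrbits} its simple factor has exactly two orbits on $b\times b'$. The resulting incidence relation is $G$-invariant. Let $\cO_0$ be the set of transversals that meet every strip in a non-incident pair, and let $\cO_1$ be the set of those that meet every strip in an incident pair. Both are $G$-invariant $N$-orbits.

\case{Case 1: $d'=1$.} Every transversal lies in $\cO_0$ or $\cO_1$. So one of these orbits meets two of $\cP_1,\cP_2,\cP_3$, contradicting Sublemma \ref{SL:Orbit}.

\case{Case 2: $d'>1$.} Let $i\in\{1,2\}$. Label the strips by $\bZ/d'$ so that $x_i$ adds $1$ to the label. We choose a point $u_k\in\Omega^+$ in the $k$-th strip, for $k=1,\ldots,d'$ in turn, so that $u_{k+1}$ is not incident to $x_iu_k$ for any $k\in\bZ/d'$. Each choice is subject to at most two conditions coming from earlier choices, and each condition excludes fewer than $e/2$ points. So the choices can be made. Thus $\cO_0$ meets both $\cP_1$ and $\cP_2$, again contradicting Sublemma \ref{SL:Orbit}.
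\end{proof}

\subsection{The last step is cyclic}

\begin{lem}\label{L:CyclicStep}
The group $M_b$ is cyclic of prime order.
\end{lem}

\begin{proof}
By Lemma \ref{L:Solvable}, $G$ is solvable. By Theorem \ref{T:Jones}, either $e=p$ is prime and $M_b\leq\AGL_1(p)$, or $e=4$ and $M_b=\Sym(4)=\AGL_2(2)$. In the second case we set $p=2$.

Let $W_b\leq M_b$ be the group of translations, and let
$$W=\bigoplus_bW_b\leq\Sym(\Omega).$$
This is an $\bF_p$-vector space on which $G$ acts by conjugation. The transversals of $\Omega$ form an affine space over $W$, on which $G$ acts affinely. It suffices to show that $W^G\neq0$. Indeed, $M_b$ then fixes a nonzero vector of $W_b$, which forces $e=p$ and $M_b=W_b$.

To treat both cases together, we use an auxiliary cover $X''$. If $e=p$, let $X''=X'$. If $e=4$, let $X''\to X'$ be the double cover given by the sign of the monodromy of $X\to X'$. In both cases $G$ acts on the fiber $\Omega''$ of $X''$. Since $4$-cycles are odd, a double cycle on $\Omega$ is also a double cycle on $\Omega''$. So $X''\to Y$ is an EW tower, with at most $\log_2d$ steps.

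By Proposition \ref{P:Tower} \eqref{I:Ramified}, some $x=x_i$ is transitive on $\Omega''$. A vector in $W^x$ is determined by its component in a single $W_b$, and this component is fixed by $x^{2d'}$. When $e=4$, the permutation $x^{2d'}$ is odd on $b$, so it acts nontrivially on $W_b$. In both cases we conclude that
\begin{equation}\label{E:Line}
\dim W^x\leq1.
\end{equation}

\begin{sublem}\label{SL:Fixed}
For every $w\in E$, the group $L=\langle x,w\rangle$ fixes a nonzero vector of $W$.
\end{sublem}

\begin{proof}
Suppose that $W^L=0$. Let $\delta=xw$, which is a double cycle. Let $L^0\leq L$ be the subgroup preserving the halves, and let $A=L\cap W$. We will show that the coset $A\delta$ consists of double cycles, and also that it contains an element preserving a transversal.

\case{Step 1: $\delta$ normalizes $QA$ for some Hall $p'$-subgroup $Q$ of $L^0$.}
We apply Lemma \ref{L:Hall} to $\Gamma=L^0/A$. The kernel of the action of $\Gamma$ on $\Omega''$ embeds in a power of $\bF_p^*$ if $e=p$, and in a power of $\bZ/3$ if $e=4$. So it is a $p'$-group.

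Continue the series with the kernels of the actions on the fibers $\Omega_j$ of the levels of the tower $X''\to Y$. Each step of the tower is a regular cover, whose deck group commutes with the monodromy. Hence the factor corresponding to a step of prime degree $\ell$ embeds equivariantly in a permutation module $\bF_\ell^{\Omega_j}$. The orbits of $\delta$ on $\Omega_j$ are the same as those of $\Gamma$, so they have the same fixed vectors in this module. Thus Lemma \ref{L:Hall} applies.

\case{Step 2: $W^Q=0$.}
The stabilizer in $L$ of a block $b$ fixes no nonzero vector in $W_b$, since the sum of the $L$-orbit of such a vector would be a nonzero element of $W^L$. So this stabilizer does not act on $W_b$ through a $p$-group, and it contains a $p'$-element $h$ acting nontrivially on $W_b$. This $h$ acts as a scalar other than $1$, or as an element of order $3$ in $GL_2(\bF_2)$. Either way it fixes no nonzero vector of $W_b$.

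Since $h\in L^0$, some conjugate of $h$ lies in $Q$. Hence there is a block at which all vectors of $W^Q$ vanish. The space $W^Q=W^{QA}$ is invariant under the normalizer of $QA$ in $L$. This normalizer contains $\delta$. It also contains an element exchanging the halves, because all Hall $p'$-subgroups of $L^0$ are conjugate in $L^0$. It is therefore transitive on blocks, and $W^Q=0$.

\case{Step 3: Every element of $A\delta$ is a double cycle.}
By Step 2, $A=[A,Q]$, so the $L$-module $A$ has no nonzero trivial quotient. Since $x$ and $\delta$ generate $L$, this gives
$$A=(1-x)A+(1-\delta)A.$$
For $a,a'\in A$ we have
$$a'\,(axa^{-1}w)\,a'^{-1}=\bigl((1-x)a+(1-\delta)a'\bigr)\,\delta.$$
The left side is a double cycle by Definition \ref{D:Mobile} \eqref{I:MobileGen}, and the right side runs over all of $A\delta$.

\case{Step 4: Some element of $A\delta$ preserves a transversal.}
By Step 1, $\delta Q\delta^{-1}$ is a Hall $p'$-subgroup of $QA$, so it is conjugate to $Q$ by an element of $A$. Hence some $\delta'\in A\delta$ normalizes $Q$. By averaging, the $p'$-group $Q$ has a fixed point in the affine space of transversals. That fixed point is unique by Step 2, so $\delta'$ preserves it. This contradicts Step 3.
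\end{proof}

By \eqref{E:Line} and Sublemma \ref{SL:Fixed}, $W^x$ is a line that is fixed pointwise by every $w\in E$. Since $E$ generates $G$, we get $W^G\neq0$, as required.
\end{proof}

This completes the proof of Proposition \ref{P:Classify}.

\section{Proof of Theorem \ref{T:Main}}

We first give the more precise form of the converse. Recall that $n$ is the number of poles, and that $\lambda$ and $\Delta$ were defined in \eqref{E:Constants}.

\begin{thm}\label{T:Main2}
Let $\pi:X\to Y$ be a geminal cover of degree $d\geq2$. Each of the following implies that $\pi$ is an EW tower.
\begin{enumerate}
\item\label{I:Many} $n\geq40\lambda^3\Delta$.
\item\label{I:Solv} The monodromy group of $\pi$ is solvable and $n\geq Cd^9$, where $C$ is an absolute constant.
\item\label{I:Nilp} The monodromy group of $\pi$ is nilpotent.
\item\label{I:Prime} The monodromy group of $\pi$ is solvable and $d$ is prime.
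\end{enumerate}
\end{thm}

\begin{proof}
Case \eqref{I:Many} follows from Propositions \ref{P:Mobile} and \ref{P:Classify}. In case \eqref{I:Solv} the group $G$ is solvable, so $\Delta=O(d^5)$ by Theorem \ref{T:Diam}. Since $\lambda=O(d\log d)$, this reduces to case \eqref{I:Many}.

In the remaining cases, by Proposition \ref{P:Tower}, we only need to factor $\pi$ into cyclic covers of prime degree. In case \eqref{I:Nilp} this is possible because maximal subgroups of finite nilpotent groups are normal of prime index. In case \eqref{I:Prime} the monodromy group lies in $\AGL_1(d)$. By Lemma \ref{L:Generate} it is generated by $d$-cycles, and these are translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The first assertion follows from Proposition \ref{P:Tower} and Lemma \ref{L:Dictionary}.

For the converse, define
$$r(d)=40\,\lceil\log_2(2d)!\rceil^3\,\max\{\diam(H):H\leq\Sym(2d)\text{ is transitive}\}.$$
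This has the stated growth by Theorem \ref{T:Diam}. Let $\cM$ be geminal of rank at least $r(d)$, with optimal map $\pi$ of degree $d$, and suppose that it is neither a component of a stratum nor a double. By Theorem \ref{T:AW}, $\cM=\cM(\pi)$ is a full locus of covers of a quadratic double of a genus zero stratum, and $d\geq2$. By Lemma \ref{L:Dictionary}, $\pi$ is geminal. By \eqref{E:Poles}, $n\geq r(d)\geq40\lambda^3\Delta$. So $\pi$ is an EW tower by Theorem \ref{T:Main2}.
\end{proof}

\begin{rem}
Any better bound on diameters improves $r(d)$. Buci\'c, He and Ku\v cer\'ak are reported to have proved a polynomial bound for alternating groups; see the statement quoted in \cite[Theorem A.17]{Sep}. Combined with the results of \cite{EMST}, it would give $r(d)\leq d^{O((\log\log d)^2)}$. We do not rely on this.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T:Cyclic}]
Combine Theorem \ref{T:Main} with Proposition \ref{P:Examples}. Every rank $k\geq1$ occurs, since $\cQ(2k-3,-1^{2k+1})$ has rank $k$.
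\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Free}]
By Lemma \ref{L:Core}, the property in question says that every admissible element is transitive on the fiber $\Omega_Z$ of $Z$. For a composition of cyclic covers of prime degree, the proof of \eqref{E:Transfer} shows that this is equivalent to the stated condition on norms. It remains to show that a cover with the property is such a composition, and that $d$ is odd.

Let $X$ be the normalized fiber product of $Z$ and $Y$, so that $\Omega=\Omega_Z\times\{\pm\}$. Then $X\to Y$ is geminal, and it is an EW tower by \eqref{E:Poles} and Theorem \ref{T:Main2}. Since $n>\log_2d$, Proposition \ref{P:Tower} \eqref{I:Ramified} gives a loop $t$ around a pole that is transitive on $\Omega_Z\times\{\pm\}$. So $d$ is odd, and $t^d$ is an element of $F\setminus F^0$ acting trivially on $\Omega_Z$. Hence $F$ and $F^0$ have the same image in $\Sym(\Omega_Z)$. The covers $Z\to\bP^1$ and $X\to Y$ thus have the same monodromy permutation group, so the first also factors into cyclic covers of prime degree.
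\end{proof}

\subsection{An open problem}\label{SS:Open}
For each degree, Theorem \ref{T:Main} leaves only finitely many ranks undecided. We believe that rank one is the only true exception.

\begin{conj}
Every geminal subvariety of rank at least two is a component of a stratum, a double, or a full locus of EW towers.
\end{conj}

Our method cannot prove this as it stands. In the generalized Eierlegende-Wollmilchsau used in Proposition \ref{P:Examples}, all poles but at most one have monodromy $-1\in\bZ/2d$, and a string of these poles with product $1$ has length at least $2d$. The first case not covered by our results is $\cQ(1,-1^5)$, where even the following question is open.

\begin{prob}
Let $x_1,\ldots,x_5$ be permutations that exchange two sets of size $d$. Suppose that, for every tuple obtained from them by Hurwitz moves, the product of the first two entries is a double cycle. Must $\langle x_1,\ldots,x_5\rangle$ be solvable?
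\end{prob}

\begin{thebibliography}{AANZ26}

\bibitem[AB25]{AB}
M.~Abdalla and G.~Brown, \emph{An infinite family of non-cyclic 1-cylinder pillowcase-tiled surfaces}, arXiv:2510.18255.

\bibitem[AANZ26]{AANZ}
P.~Apisa, J.~Aygun, D.~Novikov, and A.~Zimmer, \emph{The converse of Kra's theorem}, arXiv:2611.35276.

\bibitem[AW22]{AW}
P.~Apisa and A.~Wright, \emph{Generalizations of the Eierlegende-Wollmilchsau}, Camb. J. Math. \textbf{10} (2022), arXiv:2011.09452.

\bibitem[BS84]{BSzemeredi}
L.~Babai and E.~Szemer\'edi, \emph{On the complexity of matrix group problems I}, 25th Annual Symposium on Foundations of Computer Science, IEEE, 1984, 229--240.

\bibitem[BS92]{BSzegedy}
L.~Babai and M.~Szegedy, \emph{Local expansion of symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992), 1--11.

\bibitem[EMST26]{EMST}
S.~Eberhard, E.~Maini, L.~Sabatini, and G.~Tracey, \emph{Diameter bounds for arbitrary finite groups and applications}, arXiv:2604.15303.

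\bibitem[FV91]{FV}
M.~Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem[HS14]{HS}
H.~A. Helfgott and \'A.~Seress, \emph{On the diameter of permutation groups}, Ann. of Math. (2) \textbf{179} (2014), 611--658.

\bibitem[Jon02]{Jones}
G.~A. Jones, \emph{Cyclic regular subgroups of primitive permutation groups}, J. Group Theory \textbf{5} (2002), 403--407.

\bibitem[Sco80]{Scott}
L.~L. Scott, \emph{Representations in characteristic $p$}, The Santa Cruz Conference on Finite Groups, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 319--331.

\bibitem[Sup26]{Sep}
\emph{Superpolylogarithmic lower bound for the separating words problem}, preprint, arXiv:2612.21244.

\end{thebibliography}

\end{document}
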